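# A short greedy proof of the Eppstein–Reed theorem on laminar 3-cutsets in planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Reed proved that a maximal laminar family of 3-cutsets of a 3-connected planar graph, with its tree decomposition, can be found in linear time. They proved the same for nontrivial and for $v$-non-shiftable 3-cutsets. We give a short, elementary proof of all three statements. The algorithm repeatedly takes a smallest surviving cutset and deletes its inside. All 3-cutsets can be encoded in cyclic lists of linear total length, and a smallest surviving cutset always comes from two nearby entries of one list.

## 1. Introduction

Throughout, $G$ is a simple 3-connected planar graph on $n$ vertices, and $v$ is a vertex of $G$. A *cutset* is a set $X$ of three vertices such that $G-X$ is disconnected. Two cutsets $X,Y$ are *laminar* if $Y$ meets at most one component of $G-X$ and $X$ meets at most one component of $G-Y$. A family is laminar if its members are pairwise laminar.

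A cutset is *nontrivial* if it is not the neighbourhood of a single vertex. A cutset $X$ is *$v$-non-shiftable* if $v\notin X$ and every vertex of $X$ has at least two neighbours outside the component of $G-X$ containing $v$.

**Theorem 1 (Eppstein and Reed [6]).** *Let $\mathcal F$ be the family of*

- *(i) all cutsets,*
- *(ii) all nontrivial cutsets, or*
- *(iii) all $v$-non-shiftable cutsets.*

*In $O(n)$ time one can find a maximal laminar subfamily of $\mathcal F$, and a tree decomposition of $G$ whose adhesion sets are exactly the members of this subfamily.*

The algorithm is deterministic and runs on the usual RAM. Case (iii) is used in the two-disjoint-paths algorithm of Kawarabayashi, Li and Reed [8]. The main difficulty is that there can be $\Theta(n^2)$ cutsets, as in a wheel.

**Previous work.** The only proof of the full theorem that I know is the original one [6]. It represents cutsets by two kinds of 6-cycles in the barycentric subdivision, related by shifts. It classifies how these cycles cross, and treats large wheel-like "frames" separately. It then builds a conflict graph on the remaining cycles, bounds its size with the crossing lemma, and takes a maximal independent set. Cycles, frames and conflicts are found with the planar subgraph isomorphism algorithms of Eppstein [5] and Dorn [4]. A further algorithm builds the tree decomposition.

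Korhonen [9] later computed $k$-lean tree decompositions of arbitrary graphs in linear time for fixed $k$. With $k=4$ this gives another, much longer, route to case (i). It does not address (ii) or (iii).

**What is new.** The contribution is the proof and its algorithm. There are three steps.

1. If cutsets are chosen smallest first, the test for laminarity is just that no vertex of the new cutset has been deleted. The deletions also give the tree decomposition (Section 3).
2. All cutsets can be encoded in cyclic lists of total length $O(n)$, found by removing edges at low-degree nodes (Section 4).
3. A smallest surviving cutset comes from two entries at distance at most 7 in a list (Section 5).

There is no classification of crossings, conflict graph, crossing lemma, subgraph isomorphism or treewidth, and wheels need no separate treatment. We use only textbook facts about plane graphs, radix sort, and linear-time planar embedding [2].

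**Borrowed ideas.** As in [6], cutsets are viewed as short cycles, and our lists are indexed by vertex–face pairs, like the frames there. The edge removal in Section 4 follows the method by which He et al. [7] split certain planar graphs into a forest and a graph of bounded degree. Grouping paths by their ends, and using orientations of bounded outdegree to find short cycles, go back to [1] and [3]. Computing areas from a spanning tree is standard; see [10] and [6]. Everything we need from these ideas is proved below.

## 2. Cutsets as cycles

Embed $G$ in the plane. Form a plane graph $H$ by placing a new node in each face $f$, also called $f$, and joining it to every vertex on the boundary cycle of $f$.

The words *vertex* and *face* always refer to $G$. A *node* is a vertex or a face, and a *$G$-edge* is an edge of $G$. The faces of $H$ are called *triangles*. Each triangle has exactly one $G$-edge. Around each vertex, $G$-edges alternate with edges to faces. We draw $H$ so that the unbounded triangle is incident with $v$. The *sides* of a cycle are the two open regions that it bounds.

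We use the following standard fact.

> **(F)** If two distinct faces $f,g$ contain two distinct vertices $x,y$, then $xy$ is a $G$-edge and $f,g$ are its two faces.

Indeed, by 3-connectivity one side of the cycle $xfyg$ contains no vertex. That side contains a $G$-edge at $x$, and the only possible one is $xy$.

It follows that two faces share at most two vertices, that two vertices share at most two faces, and that adjacent vertices on a face are consecutive on it.

Two vertices are *cofacial* if they share a face. The *link* of cofacial vertices $x,y$ is the $G$-edge $xy$ if it exists. Otherwise it is the path $xfy$ through their unique common face.

**Lemma 2.** *Let $X$ be a cutset.*

- *(a) $G-X$ has exactly two components, and each vertex of $X$ has a neighbour in both.*
- *(b) The vertices of $X$ are pairwise cofacial, but no face contains all three. Their links form an induced cycle $C(X)$ of $H$, and the two components of $G-X$ lie on opposite sides of it.*
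- *(c) If a link has no end in a side $S$ of $C(X)$, then it is disjoint from $S$.*

*Proof.* (a) By 3-connectivity, each component has a neighbour of every vertex of $X$. Three components would give a $K_{3,3}$ minor.

(b) Write $X=\{x,y,z\}$. Since $G-x$ is 2-connected, its face containing $x$ is bounded by a cycle $K$. This cycle is the concatenation of the boundary paths $\partial g-x$ of the faces $g$ at $x$. Each of these paths contains neighbours of $x$ only at its ends.

Let $a,b$ be neighbours of $x$ in different components of $G-X$. Both $a$–$b$ paths in $K$ must meet $\{y,z\}$, so $a,y,b,z$ lie on $K$ in this cyclic order. Thus $y$ and $z$ are cofacial with $x$. No path $\partial g-x$ contains both, since it would have $a$ or $b$ in its interior. By symmetry $y$ and $z$ are cofacial too.

As no face contains all of $X$, the three links form a cycle. It is induced, because adjacent vertices of $X$ are consecutive on it and each face on it contains only two vertices of $X$. The links from $x$ to $a,y,b,z$ are internally disjoint paths to $K$, so they leave $x$ in this cyclic order. Hence $a$ and $b$, and with them their components, lie on opposite sides of $C(X)$.

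(c) If both ends are in $X$, the link is part of $C(X)$. Otherwise one end lies in the side opposite to $S$, so the middle node, if there is one, is not in $S$. An edge of the link lying in $S$ would then be a chord of $C(X)$. ∎

Let $D(X)$ be the closed disc bounded by $C(X)$. Let $A(X)$ and $B(X)$ be the components of $G-X$ inside and outside this disc. The *area* of $X$ is the number of triangles in $D(X)$, which is at most $2|E(G)|\le 6n$.

A cutset is nontrivial exactly when both components have at least two vertices. If $v\notin X$, then $v\in B(X)$. So Lemma 2(c) gives:

> **(N)** $X$ is $v$-non-shiftable if and only if $v\notin X$ and each vertex of $X$ is incident with at least two $G$-edges contained in $D(X)$.

## 3. The greedy rule

In this section $\mathcal F$ may be any family of cutsets. Initially every vertex is *live*. A cutset is *available* if it belongs to $\mathcal F$, has not yet been chosen, and has three live vertices.

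> **Greedy rule.** While some cutset is available, choose an available cutset $X$ of minimum area, and *kill* all live vertices of $A(X)$.

Form a tree consisting of the chosen cutsets and an extra root.

- The *parent* of $X$ is the first chosen cutset that kills a vertex of $X$, or the root if there is none. A cutset is chosen before its parent, so this defines a tree.
- The *bag* of $X$ consists of $X$ and the vertices killed by $X$.
- The bag of the root consists of the vertices that are never killed.

**Lemma 3.**

- *(a) The chosen cutsets form a maximal laminar subfamily of $\mathcal F$.*
- *(b) The bags form a tree decomposition of $G$. The adhesion set between $X$ and its parent is $X$.*
- *(c) Every chosen cutset $X$ kills at least one vertex, and the tree edge to its parent separates $A(X)$ from $B(X)$.*

*Proof.* (a) If $Y$ is chosen after $X$, then $Y$ misses $A(X)$. Hence $A(X)\cup(X\setminus Y)$ is connected in $G-Y$, and $X,Y$ are laminar.

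Suppose that $Y\in\mathcal F$ is never chosen. Some cutset kills a vertex of $Y$; let $X$ be the first. Then $Y$ meets $A(X)$, and $Y$ was available when $X$ was chosen. If $Y$ missed $B(X)$, Lemma 2(c) would give $C(Y)\subseteq D(X)$. Then $D(Y)\subsetneq D(X)$, contradicting the choice of $X$. So $Y$ meets both components of $G-X$ and cannot be added to the family.

(b) Let $Y$ be the parent of $X$. If $Y$ is not the root, then $X$ meets $A(Y)$, so $X\subseteq Y\cup A(Y)$ by laminarity. All of $X$ is live until $Y$ is chosen, so $X$ lies in the bag of $Y$. This also holds if $Y$ is the root. The vertices killed by $X$ lie in no later bag, so the adhesion set is exactly $X$.

Each vertex $w$ has a *home* bag: that of the cutset that kills it, or that of the root. Any other bag containing $w$ belongs to a cutset containing $w$, and so its parent's bag contains $w$ too. The bags containing $w$ therefore form a subtree.

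Finally, consider a $G$-edge. If $X$ is the first cutset to kill one of its ends, then both ends lie in $X\cup A(X)$, and hence in the bag of $X$. If neither end is killed, both lie in the root bag.

(c) Suppose that at some moment a cutset $X$ is entirely live and a component $S$ of $G-X$ is entirely dead. Let $W$ be the last cutset that killed a vertex of $S$. The connected set $A(W)$ meets $S$ and misses $X$, so $A(W)\subseteq S$ and $W\subseteq S\cup X$. Just after $W$ was chosen, $W$ was live and $S$ was dead. Therefore $W=X$ and $S=A(X)$.

In particular, $A(X)$ still has a live vertex when $X$ is chosen, so the bag of $X$ meets $A(X)$. If the parent of $X$ is the root, the same observation shows that the root bag meets $B(X)$. If the parent is a cutset $Y$, then $Y\ne X$ and $Y$ misses $A(X)$, so $Y$ meets $B(X)$. Each component of $G-X$ lies on one side of the tree edge, and the claim follows. ∎

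## 4. Encoding all cutsets in linear space

**Lemma 4.** *In $O(n)$ time one can construct cyclic lists $L(u,f)$, indexed by some pairs of a vertex $u$ and a face $f$ not containing $u$, such that:*

- *(a) the total length of the lists is $O(n)$;*
- *(b) the entries of $L(u,f)$ are distinct vertices of $f$, in their order around $f$, and each is cofacial with $u$;*
- *(c) every cutset equals $\{u,x,y\}$ for two entries $x,y$ of some list $L(u,f)$.*

*Each entry is stored with its link to $u$ and its position on $f$.*

*Proof.* Let $R=H-E(G)$ be the vertex–face incidence graph. It is planar and bipartite, and by (F) any two nodes have at most two common neighbours.

**Step 1: every subgraph of $R$ that has an edge has a *removable* edge,** meaning one with an end of degree 1 or with both ends of degree at most 23.

Suppose that a subgraph with $m\ge1$ edges has none, and ignore its isolated nodes. Call a node *small* if its degree is at most 23, and let $b$ be the number of other nodes. Small nodes are pairwise nonadjacent and have degree at least 2. So $b\geq 1$, and there are at most $m/2$ small nodes.

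Contract each small node into one of its neighbours. This gives a loopless planar multigraph with $b$ nodes and at least $m/2$ edges. Parallel edges come from distinct paths in $R$ of length at most 2 with the same ends, so every multiplicity is at most 2. Thus $m/2<2\cdot3b$, that is, $2m<24b$. But the degree sum of the subgraph gives $2m\ge24b$, a contradiction.

**Step 2: a partial orientation.** Delete removable edges one at a time until no edge is left. If the deleted edge has an end of degree 1, direct it away from one such end. Otherwise leave it undirected. This takes linear time: a removable edge stays removable, and after a deletion we need only inspect the edges at those of its ends that now have degree at most 23.

Now restore all the edges. Every node has at most one outgoing edge. It also has at most 23 undirected edges, since its degree was at most 23 when the first of them was deleted.

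**Step 3: good paths.** Along a path or cycle in $R$, write $+$ for an edge traversed in its direction, $-$ for an edge traversed against its direction, and $0$ for an undirected edge. Since outdegrees are at most 1,

$$\text{a } - \text{ is never immediately followed by a } +. \tag{1}$$

A three-edge path is *good* if no $+$ occurs earlier than a $-$. This property is unchanged by reversing the path.

On a good path, take the node just after the last $-$, or the first node if there is no $-$. From this node both ends are reached along outgoing and undirected edges, with at most 24 choices at each step. So there are at most $4\cdot24^3$ good paths per node of $R$, and we can list them all in $O(n)$ time.

*Every 6-cycle of $R$ is the union of two good paths with the same ends.* This is clear if all its three-edge subpaths are good. Otherwise its cyclic word contains ${+}{-}$ or ${+}0{-}$. Cut the cycle just after this $+$, and at the opposite node. One half ends with $+$, and the other begins with $-$ or with $0{-}$. By (1), both halves are good.

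**Step 4: the lists.** Read in the appropriate direction, a good path has the form $u,g,x,f$, where $u,x$ are vertices and $g,f$ are faces. Discard it if $u$ lies on $f$. To test this, inspect the outgoing and undirected edges at $u$ and at $f$.

Otherwise put $x$ in $L(u,f)$. Its link to $u$ is the edge $ux$ if $u,x$ are consecutive on $g$, and the path $ugx$ if not. One radix sort by $(u,\ f,\ \text{position of }x\text{ on }f)$ assembles the lists and removes repeated entries. This gives (a) and (b).

For (c), choose a common face for each pair of vertices of a cutset. By Lemma 2(b), this gives a 6-cycle of $R$ in which no vertex lies on the opposite face. By Step 3, the cycle is the union of two good paths from some vertex $u$ to the opposite face $f$. These paths put the other two vertices of the cutset in $L(u,f)$. ∎

## 5. A smallest available cutset is easy to find

As the greedy rule runs, we delete killed vertices from all the lists. Let $\mathcal F$ be one of the three families in Theorem 1.

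**Lemma 5.** *Let $X=\{u,x,y\}$ be an available cutset of minimum area, with $x,y\in L(u,f)$. Then $x$ and $y$ are at distance at most 7 in the current cyclic list $L(u,f)$.*

*Proof.* Suppose not. Then each of the two open arcs of $\partial f$ between $x$ and $y$ contains at least seven live entries. In particular, the link of $x$ and $y$ is $xfy$. Since $u$ is not on $f$, one of the two arcs lies inside $C(X)$. On that arc choose an entry $z$ with at least three live entries between $x$ and $z$, and at least three between $z$ and $y$.

By (F), $f$ is the only face that $z$ shares with $x$ or with $y$. Since $u$ is not on $f$, the link of $u$ and $z$ uses no face on $C(X)$. This link, followed by the edge $zf$, is therefore a path from $u$ to $f$ through the interior of $D(X)$. It divides $D(X)$ into two closed discs $D_1\ni x$ and $D_2\ni y$, bounded by the links of

$$X_1=\{u,x,z\}\qquad\text{and}\qquad X_2=\{u,z,y\}.$$

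Each $D_i$ has at least three live vertices in its interior, and these lie outside the other disc. So $X_1$ and $X_2$ are nontrivial cutsets, $D(X_i)=D_i$, and neither has been chosen. Their vertices are live and their areas are smaller than that of $X$. It remains to show that one of them belongs to $\mathcal F$, for this contradicts the choice of $X$.

In cases (i) and (ii), both do. In case (iii) we check (N). Since $v$ lies outside $D(X)$, it belongs to neither $X_i$.

- **The vertices $x$ and $y$.** Since $x\notin D_2$, all edges at $x$ in $D(X)$ lie in $D_1$. At least two of them are $G$-edges. The same holds for $y$ in $D_2$.
- **The vertex $u$.** Each $D_i$ contains a triangle at $u$, and hence a $G$-edge $e$ at $u$. It also contains at least five entries of $L(u,f)$ and, by Lemma 2(c), their links to $u$. If $e$ were the only $G$-edge at $u$ in $D_i$, each of these links would be $e$ or would pass through one of the two faces at $e$. All five entries would then lie on these two faces. But each of them shares at most two vertices with $f$. So $u$ has at least two $G$-edges in each $D_i$.
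- **The vertex $z$.** It has at least three $G$-edges, all in $D_1\cup D_2$. Two of them lie in the same $D_i$.

For this last $i$, the cutset $X_i$ is $v$-non-shiftable. ∎

## 6. The linear-time algorithm

**Lemma 6.** *After $O(n)$ preprocessing, given two entries $x,y$ of $L(u,f)$, we can decide in constant time whether $X=\{u,x,y\}$ belongs to $\mathcal F$. If it does, we also obtain $C(X)$, its bounded side, and the area of $X$.*

*Proof.* Fix a spanning tree of the dual of $H$. Let every triangle send one unit of flow along this tree to the unbounded triangle, and store with each edge of $H$ the flow crossing it. These values are subtree sizes, so they take linear time to compute. The net flow across a cycle is directed outward and equals the number of enclosed triangles. A signed sum over the edges of a cycle therefore gives its bounded side and the number of triangles on each side.

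The links $ux$ and $uy$ are stored, and the link $xy$ is determined by the positions of $x$ and $y$ on $f$. By Lemma 2 and the Jordan curve theorem, $X$ is a cutset exactly when these links form a cycle with a vertex on each side.

Suppose that they form a cycle, and consider one side. It contains $2p+q$ triangles, where $p$ counts the $G$-edges with an end in that side and $q\le3$ counts the $G$-edges on the cycle. Since all degrees in $G$ are at least 3, the possibilities are:

| Vertices in the side | $p$ | Triangles in the side |
|---|---|---|
| none | $0$ | at most 3 |
| one | $3$ | 6 to 9 |
| two or more | at least $5$ | at least 10 |

This decides cases (i) and (ii). For (iii), use (N), turning around each vertex of $X$ in $H$ from one cycle edge through the bounded side. Every second edge is a $G$-edge, so it suffices to inspect four edges at each vertex. ∎

**Proof of Theorem 1.** Build $H$, the lists of Lemma 4, and the data of Lemma 6. Create empty buckets numbered $1,\dots,6n$, and a working copy $H'$ of $H$. Store the lists, and the cyclic order of edges at each node of $H'$, as doubly linked lists. Each vertex keeps pointers to its list entries.

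To *examine* two entries $x,y$ of $L(u,f)$, apply Lemma 6, always in the original graph $H$. If $\{u,x,y\}\in\mathcal F$, put it, with its cycle, in the bucket numbered by its area.

> Examine all pairs of entries at distance at most 7 in a list.
>
> For $s=1,\dots,6n$, while bucket $s$ is nonempty, remove a cutset $X$ from it and do the following.
>
> 1. If $X$ has a dead vertex, discard $X$.
> 2. Otherwise delete from $H'$ all nodes and edges in the interior of $D(X)$. If no vertex is deleted, discard $X$.
> 3. Otherwise choose $X$ and kill the deleted vertices. Remove their list entries one at a time. After each removal, examine the pairs that have newly come within distance 7.

*Correctness.* We show inductively that the algorithm follows the greedy rule and that no available cutset has area less than $s$.

The vertices of $H'$ are exactly the live vertices. Consider a cutset $X$ removed from bucket $s$. If $X$ is unavailable, then it has a dead vertex or was chosen before, and it is discarded. If $X$ is available, then it has minimum area. By Lemma 3(c) it has a live vertex inside, so it is chosen.

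Suppose that bucket $s$ is empty but a cutset of area $s$ is still available. By Lemmas 4(c) and 5, this cutset has been examined, so it was put in bucket $s$ and later removed. An unavailable cutset never becomes available again. Hence it was available when it was removed, and was chosen, a contradiction.

Thus the invariant survives each increase of $s$, and at the end no cutset is available. By Lemma 3, the chosen cutsets form a maximal laminar subfamily of $\mathcal F$. Recording the step at which each vertex dies gives the bags and parents of the required tree decomposition in $O(n)$ time.

*Running time.* Each list entry causes $O(1)$ examinations at the start and $O(1)$ when it is removed. So there are $O(n)$ examinations and bucket operations. It remains to implement step 2.

If $X$ is live, then it misses $A(W)$ for every previously chosen $W$. By Lemma 2(c), the whole cycle $C(X)$ is therefore still in $H'$. Deleting the interior of a cycle preserves connectivity, so $H'$ is always connected.

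At each of the at most six nodes of $C(X)$, the edges entering the interior form an interval of the cyclic order, delimited by the two cycle edges. A graph search that starts with these edges and stops at $C(X)$ finds exactly what must be deleted. It takes $O(1)$ time plus time proportional to the number of deleted edges. Each edge is deleted at most once, so the total time is $O(n)$. ∎

## References

1. N. Chiba and T. Nishizeki, Arboricity and subgraph listing algorithms, *SIAM J. Comput.* 14 (1985), 210–223.
2. N. Chiba, T. Nishizeki, S. Abe and T. Ozawa, A linear algorithm for embedding planar graphs using PQ-trees, *J. Comput. System Sci.* 30 (1985), 54–76.
3. M. Chrobak and D. Eppstein, Planar orientations with low out-degree and compaction of adjacency matrices, *Theoret. Comput. Sci.* 86 (1991), 243–266.
4. F. Dorn, Planar subgraph isomorphism revisited, *Proc. STACS 2010*, 263–274.
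5. D. Eppstein, Subgraph isomorphism in planar graphs and related problems, *J. Graph Algorithms Appl.* 3(3) (1999), 1–27.
6. D. Eppstein and B. Reed, Finding maximal sets of laminar 3-separators in planar graphs in linear time, *Proc. SODA 2019*; arXiv:1810.07825.
7. W. He, X. Hou, K.-W. Lih, J. Shao, W. Wang and X. Zhu, Edge-partitions of planar graphs and their game coloring numbers, *J. Graph Theory* 41 (2002), 307–317.
8. K. Kawarabayashi, Z. Li and B. Reed, Connectivity preserving iterative compaction and finding 2 disjoint rooted paths in linear time, arXiv:1509.07680 (2015).
9. T. Korhonen, Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more, arXiv:2411.02658 (2024).
10. J. K. Park and C. A. Phillips, Finding minimum-quotient cuts in planar graphs, *Proc. STOC 1993*, 766–775.
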